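# Schlesinger transformations for isomonodromic deformations in arbitrary genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the action of arbitrary Schlesinger transformations on the isomonodromic τ-function on Riemann surfaces of any genus. The rank and the orders of the poles are arbitrary, and the complex structure may vary. The quotient of the new and the old τ-function is a finite minor of the matrix of Taylor coefficients of the Szegő kernel. For orthogonal connections, which include the adjoint representation of every reductive group, its square root is a Pfaffian. The transformed τ-functions are holomorphic and satisfy bilinear lattice equations. In genus one this settles the case of variable twists. It also shows that the square of the τ-function of the elliptic Schlesinger system solves the discrete BKP and Pfaff–Toda equations.

## 1 Introduction

A linear system
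$$\frac{d\Psi}{d\lambda}=A(\lambda)\Psi \tag{1.1}$$
with rational coefficients can be changed in two ways without changing its monodromy. Its singularities can be moved continuously, and its local exponents can be shifted by integers. Both operations go back to Schlesinger [1]. Jimbo, Miwa and Ueno [2] attached a τ-function to the continuous deformations, and Jimbo and Miwa [3] proved that the discrete ones multiply it by a finite determinant. Many bilinear equations and determinant formulas of Painlevé theory come from this fact; see also [4].

The continuous deformations are well understood in higher genus [5, 6]. On the torus they have two explicit forms, with variable twists [7] and with constant twists [8]. Less is known about the discrete ones. Korotkin, Manojlović and Samtleben [9] found the τ-quotient of the elementary transformations for $\mathfrak{sl}_2$, simple poles and constant twists. They asked for extensions to higher rank, higher order poles, variable twists and higher genus, and for the associated integrable chains. Manojlović and Samtleben [10] treated the elementary transformations for $\mathfrak{sl}_N$, again with simple poles and constant twists. For variable twists the τ-function has been written as a fermionic correlator [11] and as a Fredholm determinant [12]. Fredholm Pfaffians for orthogonal systems on the sphere appear in [13].

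Here we answer these questions of [9], for poles with a diagonal formal normal form. Our tool is the non-abelian Szegő kernel [14]. On a fixed curve, determinants of this kernel are known to be quotients of non-abelian theta functions [14, 15, 16]. Ben-Zvi and Biswas [16] also relate its expansion on the diagonal to the logarithmic derivative of the theta function, and our definition of τ follows this idea. Bertola, Norton and Ruzza [17] express the equivalent Cauchy kernel through Tyurin parameters, and Bertola and Ruzza [18] use it to study Fredholm determinants on a fixed curve. These works do not treat isomonodromic τ-quotients, for which the dependence on all deformation parameters has to be determined. To do so we use the Grassmannian description of bundles [19] and the action of vector fields on it [20, 21].

Section 2 recalls the formulas in genus zero and one. Section 3 defines the τ-function and the Schlesinger transformations in any genus. Section 4 contains the main result: a shift of the exponents by an integer vector $n$ gives
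$$\widehat\tau=\mathrm{const}\cdot\det K[n]\cdot\tau ,\tag{1.2}$$
where $K[n]$ is a finite matrix of Taylor coefficients of the Szegő kernel. In the orthogonal case, $T=\tau^{1/2}$ is holomorphic and
$$\widehat T=\mathrm{const}\cdot\operatorname{Pf}\Pi[n]\cdot T .\tag{1.3}$$
Section 5 derives the lattice equations. Section 6 returns to the torus, where the formula of [9] turns out to be the $2\times2$ case of (1.3).

## 2 Schlesinger transformations on the sphere and on the torus

### 2.1 The sphere

Near a generic pole $\lambda_j$, with $z=\lambda-\lambda_j$, the system (1.1) has a formal solution $\Psi=G_j(z)e^{\Theta_j(z)}$. Here $G_j$ is an invertible power series and $\Theta_j$ is diagonal, with entries
$$\Theta_a=\nu_a\ln z+Q_a(z). \tag{2.1}$$
Each $Q_a$ is a polynomial in $1/z$ without constant term. The τ-function of [2] is defined by
$$d\ln\tau=-\sum_j\operatorname*{res}_{\lambda_j}\operatorname{tr}\big(G_j^{-1}G_j'\,d\Theta_j\big),\tag{2.2}$$
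where $d$ acts on the deformation parameters at fixed $\lambda$. A Schlesinger transformation replaces $\nu_a$ by $\nu_a+n_a$, with integers $n_a$ of sum zero.

### 2.2 The torus

Let the torus have periods $1,\mu$, and put
$$w_1=\pi\vartheta_2\vartheta_3\frac{\vartheta_4(\lambda)}{\vartheta_1(\lambda)},\qquad w_2=\pi\vartheta_2\vartheta_4\frac{\vartheta_3(\lambda)}{\vartheta_1(\lambda)},\qquad w_3=\pi\vartheta_3\vartheta_4\frac{\vartheta_2(\lambda)}{\vartheta_1(\lambda)} .$$
These functions are odd, and $w_c^2=\wp-e_c$ with $e_1+e_2+e_3=0$. The elliptic Schlesinger system [8] describes the isomonodromic deformations of
$$A(\lambda)=\sum_{j=1}^m\sum_{c=1}^3A_j^c\,w_c(\lambda-\lambda_j)\,\sigma_c ,\tag{2.3}$$
where $\sigma_c$ are the Pauli matrices. The twists are constant:
$$A(\lambda+1)=\sigma_3A(\lambda)\sigma_3,\qquad A(\lambda+\mu)=\sigma_1A(\lambda)\sigma_1 .\tag{2.4}$$
We write $\pm\nu_j/2$ for the eigenvalues of the residue at $\lambda_j$, and take $\det G_j=1$.

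For both kinds of twist, the τ-function $\tau_H$ generates the Hamiltonians:
$$\partial_{\lambda_j}\ln\tau_H=\tfrac12\operatorname*{res}_{\lambda_j}\operatorname{tr}A^2,\qquad \partial_\mu\ln\tau_H=\frac1{4\pi i}\oint_a\operatorname{tr}A^2\,d\lambda .\tag{2.5}$$
The $a$-cycle is the lower side of a period parallelogram containing the $\lambda_j$, oriented from left to right. We use the coefficient of [11] in the second formula; [9] prints a different one.

Let $G$ be the matrix formed by the first columns of $G_k(0)$ and $G_l(0)$. Put $\delta=(\lambda_k-\lambda_l)/2$ and define $J_c$ by $\sum_cJ_cw_c(\delta)\sigma_c=-\frac12G\sigma_3G^{-1}$. The main theorem of [9] states that raising $\nu_k$ and $\nu_l$ by one gives
$$(\widehat\tau_H/\tau_H)^2=\mathrm{const}\cdot w_1w_2w_3(\delta)\,(\det G)^2\sum_cJ_c^2 .\tag{2.6}$$

## 3 Schlesinger transformations in arbitrary genus

### 3.1 The Szegő kernel

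Let $X$ be a compact Riemann surface of genus $g$, and let $\kappa$ be a square root of its canonical bundle. Let $E$ be a vector bundle of rank $N$ and degree zero. It carries a meromorphic connection $\nabla$, holomorphic outside the points $p_1,\dots,p_m$, where $m\ge1$. Suppose that
$$H^0(X,E\otimes\kappa)=0 .\tag{3.1}$$
By Riemann–Roch, $H^1$ vanishes too. Hence there is a unique kernel $S(x,y)$ that is a section of $E\otimes\kappa$ in $x$ and of $E^*\otimes\kappa$ in $y$, and whose only singularity is a simple pole on the diagonal with residue $1$. In a local coordinate and trivialization write $\nabla=d-A\,dz$ and
$$S\big(z+\tfrac\varepsilon2,z-\tfrac\varepsilon2\big)=\frac1\varepsilon+S_0(z)+\varepsilon S_1(z)+O(\varepsilon^2).$$

Fix a projective connection $R$ as follows. For $g\le1$, let $R=0$ in the affine coordinate $\lambda$. For $g\ge2$, take the Bergman projective connection, defined by the expansion $B=\varepsilon^{-2}+R/6+\dots$ of the normalized bidifferential. Put
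$$q=\operatorname{tr}\big(\tfrac12A^2-AS_0+S_1\big)-\frac N{12}R .\tag{3.2}$$
The trace in (3.2) is the coefficient of $\varepsilon$ in $\operatorname{tr}[\Psi(x)^{-1}S(x,y)\Psi(y)]$ at $x,y=z\pm\varepsilon/2$, for a horizontal frame $\Psi$. It is therefore invariant under gauge transformations, formal ones included. Under a change of coordinate it acquires $N/12$ times the Schwarzian derivative, which the term with $R$ cancels. So $q\,dz^2$ is a quadratic differential with poles only at the $p_j$. It takes the place of $\frac12\operatorname{tr}A^2$.

Choose coordinates $z_j$ centred at $p_j$. We assume that $E$ has a formal frame $e_a$ at each $p_j$ with
$$\nabla e_a=-d\Theta_a\,e_a ,\tag{3.3}$$
where $\Theta_a$ has the form (2.1). The label $a=(j,\alpha)$, $1\le\alpha\le N$, specifies a pole and a vector of its frame. The $e_a$ are the columns of the matrices $G_j(z)$. We make no further genericity assumption.

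Define power series $K_{ab}$ by expanding $S$ at $(p_j,p_k)$:
$$\big[G_j(z)^{-1}S(z,w)G_k(w)\big]_{\alpha\beta}=\frac{\delta_{ab}}{z-w}+K_{ab}(z,w),\qquad K_{ab}(z,w)=\sum_{r,s\ge0}K_{ar,bs}z^rw^s ,\tag{3.4}$$
where $a=(j,\alpha)$ and $b=(k,\beta)$.

These coefficients have a second description. Let
$$H=\bigoplus_a\mathbb C((z))\,e_a=H_-\oplus H_+$$
be the splitting into negative and non-negative powers of $z$. The vectors $x_{bs}=z^{-s-1}e_b$, $s\geq0$, form a basis of $H_-$. Let $W\subset H$ consist of the expansions of meromorphic sections of $E\otimes\kappa$ with poles only at the $p_j$. By (3.1), every principal part belongs to exactly one such section.

Let $\psi_{bs}(x)$ be the coefficient of $w^s$ in $S(x,y)e_b(y)$ at $y=p_k$. By (3.4) this section has the expansion
$$\psi_{bs}=x_{bs}+\sum_{a,r}K_{ar,bs}\,z^re_a .\tag{3.5}$$
Thus $W$ is the graph of the operator $K:H_-\to H_+$ with entries $K_{ar,bs}$.

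### 3.2 Isomonodromic deformations

Now let $X,\kappa,p_j,z_j,E$ depend holomorphically on a point $t$ of a connected complex manifold $\mathcal B$. The deformation is *isomonodromic* if two conditions hold:

- $\nabla$ extends to a flat meromorphic connection on the total space of the family, with poles only along the $p_j$.
- The formal frames depend holomorphically on $t$ and satisfy (3.3) with the total differential in $(z,t)$, the exponents $\nu_a$ being constant.

The complex structure, the poles and the polynomials $Q_a$ may all vary. We assume that (3.1) holds at one point of $\mathcal B$. It then holds on the complement $\mathcal B'$ of a proper analytic subset, and $S$ is holomorphic in $t\in\mathcal B'$.

Locally on $\mathcal B$, a vector field $\xi$ lifts to a meromorphic vector field $\tilde\xi$ on the total space with poles only along the $p_j$. Indeed, the obstruction lies in $H^1(X,T_X(k\sum p_j))$, which vanishes for large $k$. In the coordinates $(z_j,t)$ write $\tilde\xi=\xi+v\,\partial_z$, with one Laurent series $v$ for each pole. Define
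$$\omega(\xi)=\sum_a\operatorname{res}K_{aa}(z,z)\,\xi\Theta_a\;-\;\sum_j\operatorname*{res}_{p_j}v\,q .\tag{3.6}$$
Two lifts differ by a meromorphic vector field along the fibres. By the residue theorem they give the same value, so $\omega$ is a holomorphic one-form on $\mathcal B'$.

**Remark 3.1.** On the sphere, (3.1) means that $E$ is trivial. Then $S=1/(\lambda-\lambda')$, $q=\frac12\operatorname{tr}A^2$, $K_{aa}(z,z)=-(G_j^{-1}G_j')_{\alpha\alpha}$ and $v=-\xi\lambda_j$. Hence (3.6) is (2.2).

On the torus take $z_j=\lambda-\lambda_j$. The field $\partial_\mu$ lifts to $\partial_\mu+h\partial_\lambda$ with $h=-(2\pi i)^{-1}(\ln\vartheta_1)'(\lambda-\lambda_1)$, because $h(\lambda+1)=h(\lambda)$ and $h(\lambda+\mu)=h(\lambda)+1$. Integrating $hq$ around the parallelogram, we obtain for simple poles
$$\omega(\partial_{\lambda_j})=\operatorname*{res}_{\lambda_j}q,\qquad\omega(\partial_\mu)=\frac1{2\pi i}\oint_aq\,d\lambda .\tag{3.7}$$

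We now express $\omega$ through the operator $K$. Combine $\nabla_{\tilde\xi}$ on $E$ with the Lie derivative along $\tilde\xi$ on $\kappa$. The resulting operator preserves meromorphic sections with poles only along the $p_j$. On their expansions it acts as $\xi+D$, where on the component $a$
$$D=v\,\partial_z+\tfrac12v'-f_a,\qquad f_a=v\,\Theta_a'+\xi\Theta_a .\tag{3.8}$$
Write $D_{-+}:H_+\to H_-$, and so on, for the blocks of $D$. The block $D_{-+}$ has only finitely many non-zero entries. All traces below are traces of operators of finite rank.

Put $\Gamma=1+K:H_-\to W$. The image of $(\xi+D)\Gamma$ lies in $W$, so comparison of principal parts gives
$$(\xi+D)\Gamma=\Gamma C,\qquad C=D_{--}+D_{-+}K .\tag{3.9}$$
The $H_+$-component of this equation is
$$\xi K=KD_{--}+KD_{-+}K-D_{+-}-D_{++}K .\tag{3.10}$$

Next, integration by parts gives
$$\operatorname{tr}(D_{-+}K)=\sum_a\operatorname{res}\big[D_zK_{aa}(z,w)\big]_{w=z}=\sum_a\operatorname{res}\Big[\tfrac12v\,(\partial_z-\partial_w)K_{aa}-f_aK_{aa}\Big]_{w=z}.$$
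In the formal frame, $A=\operatorname{diag}(\Theta_a')$, and the diagonal entries of $S_0$ and $S_1$ are $K_{aa}$ and $\frac12(\partial_z-\partial_w)K_{aa}$ at $w=z$. Substituting in (3.2) and (3.6) we find
$$\omega(\xi)=\chi(D)+\ell(v)+\frac N{12}\,\varrho(v),\tag{3.11}$$
where
$$\chi(D)=-\operatorname{tr}(D_{-+}K),\qquad\ell(v)=-\frac12\sum_a\operatorname{res}v\,\Theta_a'^2,\qquad\varrho(v)=\sum_j\operatorname*{res}_{p_j}vR .$$

**Theorem 3.1.** *The form $\omega$ is closed.*

*Proof.* We first show that $d\omega/N$ does not depend on $E,\nabla,\kappa$, and then compute it in one example.

Let $\xi_1,\xi_2$ be commuting vector fields, with data $v_i,f_i,D_i$ as in (3.8). The bracket of their lifts is a meromorphic vector field along the fibres, locally equal to
$$u=\xi_1v_2-\xi_2v_1+v_1v_2'-v_2v_1' .$$
Its operator is $D_u=\xi_1D_2-\xi_2D_1+[D_1,D_2]$.

Differentiate $\chi$ using (3.10). The terms quadratic in $K$ cancel, and the linear terms combine into the block $(D_u)_{-+}$. This gives
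$$\xi_1\chi(D_2)-\xi_2\chi(D_1)=\chi(D_u)+\operatorname{tr}\big[(D_2)_{-+}(D_1)_{+-}-(D_1)_{-+}(D_2)_{+-}\big].$$
To evaluate the last trace on one component, take $v_1=\alpha_1z^{1+p}$, $f_1=\beta_1z^p$, $v_2=\alpha_2z^{1-p}$, $f_2=\beta_2z^{-p}$ with $p>0$. The trace is
$$\sum_{k=-p}^{-1}\prod_{i=1,2}\Big(\alpha_i\big(k+\tfrac{p+1}2\big)-\beta_i\Big)=\frac{p^3-p}{12}\,\alpha_1\alpha_2+p\,\beta_1\beta_2 .$$
Monomials whose degrees are not opposite contribute nothing. By bilinearity and antisymmetry, each component contributes $\frac1{12}\operatorname{res}v_1'''v_2+\operatorname{res}f_1'f_2$.

Now insert $f_i=v_i\Theta'+\xi_i\Theta$. The residue of $(\xi_1\Theta)'\,\xi_2\Theta$ vanishes, since only powers below $z^{-2}$ occur. Integration by parts gives
$$\operatorname{res}f_1'f_2=\tfrac12\operatorname{res}\big[(v_1'v_2-v_1v_2')\Theta'^2+v_2\,\xi_1(\Theta'^2)-v_1\,\xi_2(\Theta'^2)\big].$$
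The sum of this over all labels is $\ell(u)-\xi_1\ell(v_2)+\xi_2\ell(v_1)$.

Finally, $u$ is a lift of the zero vector field, so (3.11) gives $\chi(D_u)+\ell(u)=-\frac N{12}\varrho(u)$. Collecting terms,
$$d\omega(\xi_1,\xi_2)=\frac N{12}\Big[\sum_j\operatorname*{res}_{p_j}v_1'''v_2+\xi_1\varrho(v_2)-\xi_2\varrho(v_1)-\varrho(u)\Big].$$
The bracket does not involve $E,\nabla,\kappa$.

It is therefore enough to treat the trivial line bundle with $\nabla=d$, and a spin bundle $\kappa_0$ without sections. Such a $\kappa_0$ exists near every $t$, because the even theta constants have no common zero. For $g=0$ we have $q=0$. For $g=1$, $q$ is a function of $\mu$ alone, and $\omega=q(\mu)\,d\mu/2\pi i$ is closed.

For $g\ge2$ let $\varpi_i$ be the normalized holomorphic differentials and $\Omega$ the period matrix. Fay's identity [22, Cor. 2.12] reads
$$S(x,y)^2=B(x,y)+\sum_{i,k}\partial_i\partial_k\ln\vartheta[\kappa_0](0)\,\varpi_i(x)\varpi_k(y).$$
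Hence $q=\frac12\sum_{i,k}\partial_i\partial_k\ln\vartheta[\kappa_0](0)\,\varpi_i\varpi_k$. Rauch's formula $\xi\Omega_{ik}=-2\pi i\sum_j\operatorname{res}_{p_j}v\varpi_i\varpi_k$ and the heat equation now give $\omega=d\ln\vartheta[\kappa_0](0)$, which is closed. ∎

We define the τ-function, up to a constant factor, by
$$d\ln\tau=\omega .\tag{3.12}$$

### 3.3 Schlesinger transformations

Let $n=(n_a)$ be integers with $\sum_an_a=0$. Let $E_n$ be the sheaf of those meromorphic sections of $E$ that are holomorphic outside the $p_j$ and whose expansions lie in
$$\widehat H_+=\bigoplus_az^{-n_a}\mathbb C[[z]]\,e_a .$$
This condition involves only finitely many terms of the formal frames. So $E_n$ is a holomorphic bundle of degree zero, with formal frames $\hat e_a=z^{-n_a}e_a$.

Away from the poles, $(E_n,\nabla)$ coincides with $(E,\nabla)$. It is thus an isomonodromic family with the same monodromy and Stokes data, and with $\widehat\Theta_a=\Theta_a+n_a\ln z$. We call it the Schlesinger transform of $E$ and mark its data with a hat. The spaces $H$ and $W$ are unchanged.

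Introduce the square matrix
$$K[n]=\big(K_{ar,bs}\big),\qquad 0\le r<-n_a,\quad 0\le s<n_b ,\tag{3.13}$$
of size $d=\frac12\sum_a|n_a|$. Let $\psi^*_{ar}(y)$ be the coefficient of $z^re_a$ in the expansion of $S(x,y)$ in $x$.

**Theorem 3.2.** *At every point of $\mathcal B'$ we have $\dim H^0(X,E_n\otimes\kappa)=\dim\ker K[n]$. Where $K[n]$ is invertible, the Szegő kernel of $E_n$ is*
$$\widehat S(x,y)=S(x,y)-\sum\psi_{bs}(x)\,\big(K[n]^{-1}\big)_{bs,ar}\,\psi^*_{ar}(y).\tag{3.14}$$

*Proof.* The sections of $E_n\otimes\kappa$ form the space $W\cap\widehat H_+$. By (3.5), its elements are the combinations of the $\psi_{bs}$ with $s<n_b$ whose coefficients at $z^re_a$ vanish for $0\le r<-n_a$. This is the kernel of $K[n]$.

The right side of (3.14) has the same vanishing coefficients as a function of $x$. It is therefore a section of $E_n\otimes\kappa$ whose only pole is the prescribed one at $y$. This property determines $\widehat S$. ∎

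## 4 The action of Schlesinger transformations on the τ-function

**Theorem 4.1.** *Consider an isomonodromic family as in Section 3.2, of any genus and rank and with poles of any order. Let $\sum_an_a=0$. If $\det K[n]\equiv0$, then $E_n$ violates (3.1) everywhere. Otherwise its τ-function is*
$$\widehat\tau=\mathrm{const}\cdot\det K[n]\cdot\tau ,\tag{4.1}$$
*with a non-zero constant independent of all deformation parameters.*

*Proof.* The first statement follows from Theorem 3.2 and the density of $\mathcal B'$. For the second we must show that $\xi\ln\det K[n]=\widehat\omega(\xi)-\omega(\xi)$ wherever $K[n]$ is invertible.

The space $H_-$ has the basis $z^ke_a$ indexed by $I=\{(a,k):k<0\}$. The corresponding space $\widehat H_-$ of the transformed system has the basis indexed by $\widehat I=\{(a,k):k<-n_a\}$. The sets $I\setminus\widehat I$ and $\widehat I\setminus I$ label the columns and the rows of $K[n]$. Identify $\widehat H_-$ with $H_-$ by a bijection of index sets that fixes $I\cap\widehat I$.

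Let $M$ be $\Gamma$ followed by the projection onto $\widehat H_-$ along $\widehat H_+$. Then $M-1$ has at most $d$ non-zero rows, and $\det M=\pm\det K[n]$. An element of $W$ is determined by its projection onto $\widehat H_-$, so $\Gamma=\widehat\Gamma M$.

The operator $\xi+D$ on $H$ is the same for both systems. Applying (3.9) to $\Gamma$ and to $\widehat\Gamma$ gives
$$\xi M=MC-\widehat CM .$$
Therefore
$$\xi\ln\det M=\operatorname{tr}\big(C-M^{-1}\widehat CM\big)=\operatorname{tr}(C-\widehat C)+\operatorname{tr}\big(M^{-1}[M-1,\widehat C]\big).$$
The last trace is zero, because $M-1$ has finite rank and commutes with $M^{-1}$.

Now insert the expression (3.9) for $C$ and $\widehat C$. The diagonal entries of $D$ indexed by $I\cap\widehat I$ cancel, and we obtain
$$\xi\ln\det M=\widehat\chi(D)-\chi(D)+\sum_{i\in I\setminus\widehat I}D_{ii}-\sum_{i\in\widehat I\setminus I}D_{ii} .\tag{4.2}$$
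Since $\xi\Theta_a$ has no constant term, the diagonal entry at $i=(a,k)$ is
$$D_{ii}=\big(k+\tfrac12\big)\operatorname{res}\frac v{z^2}-\operatorname{res}\frac{v\,\Theta_a'}z .$$
For either sign of $n_a$, the label $a$ contributes to the two sums in (4.2) the amount
$$-\frac{n_a^2}2\operatorname{res}\frac v{z^2}-n_a\operatorname{res}\frac{v\,\Theta_a'}z=-\frac12\operatorname{res}\,v\Big[\Big(\Theta_a'+\frac{n_a}z\Big)^2-\Theta_a'^2\Big].$$
The total is $\widehat\ell(v)-\ell(v)$. By (3.11), the right side of (4.2) equals $\widehat\omega(\xi)-\omega(\xi)$. ∎

The result can be refined when $E$ is *orthogonal*. By this we mean that $E$ has a horizontal non-degenerate symmetric form, and that $(e_a,e_b)=\delta_{b\bar a}$ for an involution $a\mapsto\bar a$ of the labels at each pole. Then $\Theta_{\bar a}=-\Theta_a$. We consider shifts with $n_{\bar a}=-n_a$, for which $E_n$ is orthogonal again.

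Put $\langle x,y\rangle=\sum_j\operatorname{res}_{p_j}(x,y)$ on $H$, and define
$$\Pi(x,y)=\langle Kx,y\rangle\quad(x,y\in H_-),\qquad\text{so that}\quad\Pi(x_{ar},x_{bs})=K_{\bar bs,ar}.\tag{4.3}$$
Let $\Pi[n]$ be the matrix of $\Pi$ on the vectors $x_{ar}$ with $0\le r<n_a$. We set $T=\tau^{1/2}$.

**Theorem 4.2.** *For orthogonal $E$ the matrix $\Pi[n]$ is skew-symmetric. If its Pfaffian does not vanish identically, then*
$$\widehat T=\mathrm{const}\cdot\operatorname{Pf}\Pi[n]\cdot T .\tag{4.4}$$

*Proof.* The spaces $H_\pm$ are isotropic, and $W$ is isotropic by the residue theorem. Hence $0=\langle x+Kx,y+Ky\rangle=\Pi(x,y)+\Pi(y,x)$. Up to the order of rows and columns, $\Pi[n]$ is the transpose of $K[n]$. Now take the square root of (4.1). ∎

**Remark 4.1.** Consider a connection on a principal bundle with any reductive structure group, whose formal normal forms $\Theta_j$ take values in a Cartan subalgebra. A Schlesinger transformation is given by a coweight $n_j$ at each pole. In an associated vector bundle the $e_a$ are weight vectors, and $n_a$ is the value of the weight on $n_j$.

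So Theorem 4.1 applies to every representation for which the bundles have degree zero and (3.1) holds. The adjoint representation is orthogonal. For it, Theorem 4.2 covers all coweights of the adjoint group, with a Pfaffian of size $\sum_j\sum_{\beta>0}|\beta(n_j)|$, where $\beta$ runs over the positive roots.

**Remark 4.2.** The Szegő kernel of $E^*$ is $-S(y,x)^{\mathsf T}$. Passing to $E^*$ therefore preserves $q$ and changes the signs of both $K_{aa}(z,z)$ and $\Theta_a$. Thus $\tau(E^*)=\tau(E)$, and $\tau(E)$ is the function $T$ of the orthogonal bundle $E\oplus E^*$.

These formulas also give the analytic continuation of τ. On the sphere this is the theorem of Miwa and Malgrange [23, 24]. The modification used in the proof is the one in Mumford's parity argument [25]. The corresponding square root of the determinant line bundle is constructed in [26].

**Theorem 4.3.** *Let $\mathcal B$ be simply connected, and put $h(t)=\dim H^0(X_t,E\otimes\kappa)$. Then $\tau$ extends to a holomorphic function on $\mathcal B$. It vanishes exactly where $h>0$, to order at least $h$. If $E$ is orthogonal and $N\ge2$, the same holds for $T$, with order at least $h/2$.*

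*Proof.* By Remark 4.2 and Serre duality, it suffices to treat $T$. Fix $t_0$ with $h=h(t_0)>0$. Choose a section $s\ne0$ of $E\otimes\kappa$ and a point $x$, different from the $p_j$, with $s(x)\ne0$. Isotropic vectors span the fibre, so one of them satisfies $(s(x),e)\ne0$.

Near $t_0$, add $x$ to the marked points, with $\Theta=0$ and a horizontal frame containing a dual pair $e,\bar e$. This does not change $\omega$, since $q$ and the old lifts are regular at $x$. Apply the shift $+1$ to $e$ and $-1$ to $\bar e$.

A section $s'$ of the new bundle has principal part $c\,z^{-1}e$ at $x$. The residue theorem for $(s,s')$ gives $c\,(s(x),e)=0$, so $c=0$. The new sections are therefore exactly the old ones with $(s'(x),e)=0$, and the dimension drops by one.

After $h$ such steps we reach a family $\widehat E$ that satisfies (3.1) near $t_0$. Its function $\widehat T$ is holomorphic and non-zero there. Theorem 4.2 for the inverse transformation gives
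$$T=\mathrm{const}\cdot\widehat T\,\operatorname{Pf}\widehat\Pi[-n],$$
with a holomorphic $h\times h$ matrix $\widehat\Pi[-n]$. By Theorem 3.2 this matrix is zero at $t_0$. Hence $T$ is holomorphic near $t_0$ and vanishes there to order at least $h/2$.

Local solutions of $d\ln T=\omega/2$ differ by constant factors, so they glue on the simply connected $\mathcal B$. ∎

## 5 Integrable chains

Let $E$ be orthogonal. Choose one label from each pair $\{a,\bar a\}$ with $a\ne\bar a$, and number the chosen labels $1,\dots,L$. The shifts are then the vectors $n\in\mathbb Z^L$. We write $\mathbf 1_a$ for the unit vectors.

Order the indices of $\Pi[n]$ first by the number of the pair and then by increasing $r$. Fix the constants in (4.4) by putting
$$T_n=T\operatorname{Pf}\Pi[n],\tag{5.1}$$
with $T_n=0$ when $\sum_{a=1}^Ln_a$ is odd.

**Theorem 5.1.** *(i) Let $a<b<c<d$, and let $\epsilon_a=\pm\mathbf 1_a,\dots,\epsilon_d=\pm\mathbf 1_d$ with independent signs. Then*
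$$T_nT_{n+\epsilon_a+\epsilon_b+\epsilon_c+\epsilon_d}-T_{n+\epsilon_a+\epsilon_b}T_{n+\epsilon_c+\epsilon_d}+T_{n+\epsilon_a+\epsilon_c}T_{n+\epsilon_b+\epsilon_d}-T_{n+\epsilon_a+\epsilon_d}T_{n+\epsilon_b+\epsilon_c}=0 .\tag{5.2}$$

*(ii) Let $p_k\neq p_l$ be simple poles. Let $\lambda_k,\lambda_l$ be their positions in fixed local coordinates $\lambda$ on the curve, with $z_k=\lambda-\lambda_k$ and $z_l=\lambda-\lambda_l$. Let $\partial_k,\partial_l$ move these poles while the curve and all other data stay fixed. If $T_n\not\equiv0$, then*
$$T_n\,\partial_k\partial_lT_n-\partial_kT_n\,\partial_lT_n=\sum_{a,b}(\nu_a+n_a)(\nu_b+n_b)\big(T_{n+\mathbf 1_a-\mathbf 1_b}T_{n-\mathbf 1_a+\mathbf 1_b}-T_{n+\mathbf 1_a+\mathbf 1_b}T_{n-\mathbf 1_a-\mathbf 1_b}\big).\tag{5.3}$$
*Here $a$ and $b$ run over the chosen labels at $p_k$ and at $p_l$ respectively.*

*Proof.* We first determine the signs in the quotients of neighbouring $T_n$, using the standard fermionic form of Wick's theorem.

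Let $H$ act from the right on the exterior algebra $\bigwedge H_-$. For $x\in H_-$ let $\gamma(x)$ be exterior multiplication, and for $x\in H_+$ let it be contraction with $\langle\,\cdot\,,x\rangle$. Then $\gamma(x)\gamma(y)+\gamma(y)\gamma(x)=\langle x,y\rangle$. Define a linear functional by
$$P(x_1\wedge\dots\wedge x_p)=\operatorname{Pf}\big(\Pi(x_i,x_j)\big),$$
with value zero for odd $p$. Expansion of the Pfaffian along its last column says that $P\big(\mathbf u\,\gamma(y+Ky)\big)=0$ for all $\mathbf u$ and all $y\in H_-$. Thus $P(\mathbf u\,\gamma(W))=0$.

Let $\mathbf u_n$ be the ordered product of the vectors indexing $\Pi[n]$. Then $T_n=T\,P(\mathbf u_n)$ and $\mathbf u_n\gamma(\widehat H_+)=0$. Put $y_a^+=z^{-n_a-1}e_a$ and $y_a^-=z^{n_a-1}e_{\bar a}$. These are the vectors $x_{a0}$ and $x_{\bar a0}$ of the transformed system. The operator $\gamma(y_a^\pm)$ either appends a factor to the $a$-th group of factors of $\mathbf u_n$ or removes the last factor of that group. In both cases
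$$\mathbf u_n\,\gamma(y_a^\pm)=\varsigma_a\,\mathbf u_{n\pm\mathbf 1_a},\qquad\varsigma_a=(-1)^{n_{a+1}+\dots+n_L}.\tag{5.4}$$

Suppose that $T_n\neq0$. For $y\in\widehat H_-$ we have $y+\widehat Ky\in W$. So, under $P$, a final factor $\gamma(y)$ may be replaced by $-\gamma(\widehat Ky)$. Anticommuting this factor to the left, where it annihilates $\mathbf u_n$, gives the Pfaffian recursion. Hence
$$P\big(\mathbf u_n\gamma(y_1)\cdots\gamma(y_p)\big)=P(\mathbf u_n)\operatorname{Pf}\big(\widehat\Pi(y_i,y_j)\big),\qquad y_i\in\widehat H_- .\tag{5.5}$$
For $p=2$ and $a<b$, formulas (5.4) and (5.5) give
$$T_{n\pm\mathbf 1_a\pm'\mathbf 1_b}/T_n=\varsigma_a\varsigma_b\,\widehat\Pi\big(y_a^{\pm},y_b^{\pm'}\big).\tag{5.6}$$

(i) For $p=4$, the same formulas express the quotient for four shifts as $\varsigma_a\varsigma_b\varsigma_c\varsigma_d$ times a $4\times4$ Pfaffian. Together with (5.6) this is (5.2). The argument is valid for any skew form $\Pi$ with $\operatorname{Pf}\Pi[n]\ne0$. Since (5.2) is polynomial in the entries of $\Pi$, it holds in general. For odd $\sum n_a$ every term vanishes.

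(ii) For $\xi=\partial_k$ we have $D=-\partial_z+\nu_a/z$ at $p_k$, and $D=0$ at the other poles. Then (3.11) gives
$$\partial_k\ln\tau=-\sum_{a\text{ at }p_k}\nu_aK_{a0,a0}.$$
For $\xi=\partial_l$, only the quadratic term of (3.10) contributes to these entries. Therefore
$$\partial_k\partial_l\ln\tau=-\sum_{a,b}\nu_a\nu_b\,K_{a0,b0}K_{b0,a0}=\sum_{a,b}\nu_a\nu_b\,\Pi(x_{\bar a0},x_{b0})\,\Pi(x_{a0},x_{\bar b0}),$$
where the sums run over all labels at $p_k$ and $p_l$.

Apply this to $E_n$, and group the labels in pairs using $\nu_{\bar a}=-\nu_a$. Since $\widehat\tau$ is a constant multiple of $T_n^2$, we get
$$\partial_k\partial_l\ln T_n=\sum_{a,b}\hat\nu_a\hat\nu_b\big[\widehat\Pi(y_a^+,y_b^-)\widehat\Pi(y_a^-,y_b^+)-\widehat\Pi(y_a^+,y_b^+)\widehat\Pi(y_a^-,y_b^-)\big],$$
now summed over the chosen labels. The signs in (5.6) cancel in each product, and (5.3) follows. ∎

**Remark 5.1.** Equation (5.2) is Miwa's discrete BKP equation [27]. Equation (5.3) is a non-autonomous multi-component form of the lowest Pfaff–Toda equation [28]. Neither contains the genus or the moduli of the curve in its coefficients.

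For $E\oplus E^*$, we have $T_n=\pm\tau\det K[n]$ if $\sum n_a=0$, and $T_n=0$ otherwise. Then (5.2) with signs $(+,+,-,-)$ becomes the three-term Hirota–Miwa equation, and the last product in (5.3) drops out. So the τ-functions of $GL_N$-connections satisfy the Hirota–Miwa and Toda equations in every genus.

## 6 Elliptic isomonodromic deformations

In this section $\kappa$ is trivial and all poles are simple.

### 6.1 Constant twists

Let $E$ be the bundle of traceless matrices with the twists (2.4), with connection $d-\operatorname{ad}A\,d\lambda$ and form $\operatorname{tr}YY'$. Its formal frames contain the dual pairs $e_j^\pm=G_j(z)\sigma_\pm G_j(z)^{-1}$, with exponents $\pm\nu_j$, where $\sigma_\pm$ are the off-diagonal matrix units. Thus $L=m$.

The bundle is the sum of three non-trivial line bundles of order two, so (3.1) holds. Its Szegő kernel is
$$S(\lambda,\lambda')\,\sigma_c=w_c(\lambda-\lambda')\,\sigma_c .$$
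This is the elliptic classical $r$-matrix $r(\lambda)=\sum_cw_c(\lambda)\,\sigma_c\otimes\sigma_c$. By (4.3), for $a$ at $\lambda_k$ and $b$ at $\lambda_l$,
$$\sum_{r,s}\Pi(x_{ar},x_{bs})z^rw^s=\tfrac12\operatorname{tr}\big[r(\lambda_l+w-\lambda_k-z)\;e_a(z)\otimes e_b(w)\big]-\frac{\delta_{b\bar a}}{w-z}.\tag{6.1}$$

**Theorem 6.1.** *For the elliptic Schlesinger system, $T=\tau_H^2$ extends holomorphically to the universal cover of the space of parameters $(\lambda_1,\dots,\lambda_m,\mu)$. Whenever $\operatorname{Pf}\Pi[n]\not\equiv0$, the shift $\nu_j\to\nu_j+n_j$ gives another solution of this system, and*
$$(\widehat\tau_H/\tau_H)^2=\mathrm{const}\cdot\operatorname{Pf}\Pi[n].$$
*The functions (5.1) satisfy (5.2) and the chain*
$$T_n\,\partial_k\partial_lT_n-\partial_kT_n\,\partial_lT_n=(\nu_k+n_k)(\nu_l+n_l)\big(T_{n+\mathbf 1_k-\mathbf 1_l}T_{n-\mathbf 1_k+\mathbf 1_l}-T_{n+\mathbf 1_k+\mathbf 1_l}T_{n-\mathbf 1_k-\mathbf 1_l}\big)$$
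*for $k\ne l$ and $T_n\not\equiv0$.*

*Proof.* Since $w_c=\lambda^{-1}-\frac12e_c\lambda+O(\lambda^3)$, we have $S_0=0$ and $\operatorname{tr}S_1=0$. Hence $q=\frac12\operatorname{tr}(\operatorname{ad}A)^2=2\operatorname{tr}A^2$. Comparing (3.7) with (2.5) gives $\tau=\tau_H^4$, that is, $T=\tau_H^2$.

The universal cover is contractible, so the monodromy representation defines a flat bundle on the whole family of punctured tori over it. We extend this bundle across the poles by the frames $z^{-\nu_a}s_a$, where the $s_a$ are horizontal eigenvectors of the local monodromy. Theorem 4.3 then applies.

On each torus, $E$ is the bundle of traceless endomorphisms of a rank two bundle $V$ of odd degree. In the same way $E_n$ comes from a modification $V_n$ of degree $\deg V+\sum n_j$. If $\operatorname{Pf}\Pi[n]\ne0$, this degree is odd and $H^0(E_n)=0$. So $V_n$ is simple, and hence indecomposable.

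By Atiyah's classification [29], $V_n$ and $V$ have isomorphic projectivizations. Since $H^1(E)=0$, the isomorphism can locally be chosen holomorphic in the parameters. The transformed connection therefore has the form (2.3) again, and $\widehat T=\widehat\tau_H^2$. The remaining statements are Theorems 4.2 and 5.1. ∎

**Remark 6.1.** Let us recover (2.6). Write $G=(x,y)$ and $\Delta=\det G$, and put $\beta_c(x,y)=(-x_2,x_1)\,\sigma_c\,y$. Each $\beta_c$ is a symmetric form of determinant $-1$. Abbreviating $\beta_c=\beta_c(x,y)$, we have
$$\beta_c(x,x)\beta_c(y,y)=\beta_c^2-\Delta^2,\qquad\sum_c\beta_c^2=\Delta^2,\qquad J_c=\frac{\beta_c}{2\Delta\,w_c(\delta)} .$$
Also $e_k^+(0)=\frac12\sum_c\beta_c(x,x)\sigma_c$, and similarly for $e_l^+(0)$ with $y$.

For $n=\mathbf 1_k+\mathbf 1_l$ with $k<l$, the Pfaffian is a single entry of (6.1). The duplication formula $(w_2+w_3)(2\delta)=(w_2w_3/w_1)(\delta)$ and its cyclic permutations give
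$$\operatorname{Pf}\Pi[n]=-\frac12\sum_cw_c(2\delta)\,(\beta_c^2-\Delta^2)=\frac12\,w_1w_2w_3(\delta)\sum_c\frac{\beta_c^2}{w_c(\delta)^2}=2\,w_1w_2w_3(\delta)\,\Delta^2\sum_cJ_c^2 .$$

### 6.2 Variable twists

Now let $N$ be arbitrary and
$$\Psi(\lambda+1)=\Psi(\lambda)M_a,\qquad\Psi(\lambda+\mu)=e^{-2\pi iU}\Psi(\lambda)M_b,\qquad U=\operatorname{diag}(u_1,\dots,u_N),\tag{6.2}$$
with constant $M_a,M_b$. The twists $u_\alpha$ are dynamical variables. Tensoring with a flat line bundle adds a constant $\rho$ to all of them without changing $A$ or $\tau_H$. For generic $\rho$, (3.1) holds and
$$S=\operatorname{diag}\,\phi(\lambda-\lambda',u_\alpha+\rho),\qquad\phi(\lambda,u)=\frac{\vartheta_1'(0)\,\vartheta_1(\lambda+u)}{\vartheta_1(\lambda)\,\vartheta_1(u)} .$$
Let $K_\rho[n]$ be the matrix (3.13) of this kernel.

**Theorem 6.2.** *Suppose that the transformed system is written in the form (6.2), with twists $\hat u_\alpha$. Then, for generic $\rho$,*
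$$\frac{\widehat\tau_H}{\tau_H}=\mathrm{const}\cdot\det K_\rho[n]\;\prod_{\alpha=1}^N\frac{\vartheta_1(u_\alpha+\rho)}{\vartheta_1(\hat u_\alpha+\rho)} .\tag{6.3}$$

*Proof.* Absorb $\rho$ into $U$. Expanding $\phi$ and using the heat equation, we find
$$q=\tfrac12\operatorname{tr}A^2-\sum_\alpha A_{\alpha\alpha}\,(\ln\vartheta_1)'(u_\alpha)+2\pi i\sum_\alpha\partial_\mu\ln\frac{\vartheta_1(u_\alpha)}{\eta(\mu)} ,$$
where $\eta$ is Dedekind's function and the last derivative is taken at fixed $u_\alpha$.

By (6.2), the diagonal entries of $\partial_{\lambda_j}\Psi\,\Psi^{-1}$ have period $1$ and change by $-2\pi i\,\partial_{\lambda_j}u_\alpha$ under $\lambda\to\lambda+\mu$. Their only pole in the parallelogram is at $\lambda_j$, with residue $-\operatorname{res}_{\lambda_j}A_{\alpha\alpha}$. The diagonal entries of $\partial_\mu\Psi\,\Psi^{-1}$ are holomorphic in the parallelogram, have period $1$, and change by $-A_{\alpha\alpha}-2\pi i\,\partial_\mu u_\alpha$. Integration around the parallelogram gives
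$$\partial_{\lambda_j}u_\alpha=-\operatorname*{res}_{\lambda_j}A_{\alpha\alpha},\qquad2\pi i\,\partial_\mu u_\alpha=-\oint_aA_{\alpha\alpha}\,d\lambda .$$
With (3.7) this yields $\tau=\tau_H\prod_\alpha\vartheta_1(u_\alpha)/\eta(\mu)$. The same factor relates $\tau_H$ to the fermionic correlator in [11]. Now apply Theorem 4.1. ∎

For example, suppose we lower the $\alpha$-th exponent at $\lambda_k$ and raise the $\beta$-th exponent at $\lambda_l\neq\lambda_k$. Then
$$\det K_\rho[n]=\sum_\gamma\big(G_k(0)^{-1}\big)_{\alpha\gamma}\,\phi(\lambda_k-\lambda_l,u_\gamma+\rho)\,G_l(0)_{\gamma\beta}.$$
By Theorem 3.2, its zeros in $\rho$ outside the points $-u_\gamma$ are the points $-\hat u_\gamma$, modulo periods.

## 7 Open problems

We have assumed the diagonal normal form (3.3). It covers generic poles of any order, for any reductive group and in any representation. It excludes ramified formal types and logarithmic terms, for which the local term $\ell$ in (3.11) would have to be modified.

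The transform $E_n$ violates (3.1) identically exactly when $\det K[n]\equiv0$. It would be useful to describe the set of such $n$ in terms of the monodromy data.

Finally, for an exceptional group on the sphere, the τ-function of each representation is a power of one basic τ-function. In positive genus the analogue of this basic function should come from the generator of the Picard group of the moduli stack of principal bundles [26]. We do not know a finite formula for its Schlesinger quotients.
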